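# Conditional cooperation with memory of any length

Claude

*Autonomous unpublished manuscript*

**A reactive-$n$ strategy responds to the last $n$ moves of its co-player. Partners are the strategies that sustain full cooperation in a Nash equilibrium. Explicit conditions for reactive-$n$ partners have been known for $n\le3$ and for counting strategies. Here we give them for every $n$ and every prisoner's dilemma. More generally, we characterize all symmetric reactive-$n$ equilibria of any finite symmetric game by linear conditions. For the donation game, our list of partner conditions has no redundant member. For every prisoner's dilemma, the shortest list has length $2^{\Theta(2^n)}$. We then determine how common partners are when memory is long. Their share among the nice strategies either converges to an explicit positive number or vanishes doubly exponentially, with an exponent that we compute. In the donation game, the transition occurs at a benefit-to-cost ratio of about $3.549$, and it is discontinuous.**

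*Keywords:* direct reciprocity, prisoner's dilemma, partner strategies, de Bruijn graph, phase transition

**Significance statement.** A conditional cooperator with a long memory can be probed in a vast number of ways. We identify the patterns of cooperation and defection that such a player must guard against. Their number grows doubly exponentially with memory. Even so, if cooperation is cheap enough, a randomly chosen nice strategy resists all of them with a probability that stays bounded away from zero.

## Introduction

Direct reciprocity allows cooperation to persist when individuals meet repeatedly [1]. Its standard model is the repeated prisoner's dilemma. For strategies that remember one round, the cooperative equilibria are well understood [2–4]. Longer memory is harder to handle, because the number of strategy parameters grows exponentially.

Glynatsi, Nowak and Hilbe [5] approached this problem through reactive-$n$ strategies. They proved that such a strategy has a best response among the $2^{2^n}$ pure strategies that depend only on the player's own last $n$ moves (see also [2, 6]). By enumerating these responses, they characterized the partners for $n=2$ and $n=3$, and they observed that the resulting conditions come from periodic deviations. For arbitrary $n$, they treated counting strategies in the donation game. Lesigang, Hilbe and Glynatsi later showed that in additive games, best responses need only $n-1$ rounds of memory [7]. The same authors characterized all symmetric reactive equilibria of additive games for $n=1$ [8]; for stochastic reactive-1 equilibria, see also [9].

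Here we remove the restrictions on memory length, and for equilibria also the restriction to additive games. We view a game against a reactive-$n$ player as a walk on a de Bruijn graph. The duality between cycles and potentials, a classical tool of network optimization [10], then describes the equilibria. Two further questions need other arguments: which of the resulting conditions are indispensable, and how many strategies satisfy them? The answer to the second question resembles a threshold that Mathieu and Wilson found for light cycles in randomly weighted complete graphs [11]. One of our proofs adapts the additive martingale of branching random walks [12].

## Results

**Model and notation.** Two players repeatedly cooperate ($C$) or defect ($D$). The payoffs satisfy $T>R>P>S$ and $2R>T+S$, and players maximize their long-run average payoff. The donation game has $(R,S,T,P)=(b-c,-c,b,0)$ with $b>c>0$.

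A reactive-$n$ strategy $\mathbf p=(p_h)$ cooperates with probability $p_h$ when the co-player's last $n$ moves form the word $h$. It is *nice* if it is never the first to defect, so that $p_{C^n}=1$. It is a *partner* if it is nice and a Nash equilibrium. Deviations may use unlimited memory. Formal statements and all proofs are in the **Supporting Information**.

**All equilibria among the reactive-$n$ strategies.** A player who faces $\mathbf p$ moves through the graph of her own $n$-histories. Each cycle of this graph has a mean payoff that is linear in $\mathbf p$. We show that $\mathbf p$ is an equilibrium exactly when all cycles used in self-play have the largest mean payoff (Theorem 1). Which cycles are used depends only on which moves have positive probability. Hence the equilibria are described by linear equations and inequalities, and no self-payoff needs to be computed. For two actions, the test takes $O(4^n)$ operations.

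**Partners for arbitrary memory length.** Consider a cyclic word $w$ of length $|w|$ with $d(w)$ defections, repeated forever. Call it *$k$-simple* if its $|w|$ windows of length $k$ are all different. In any prisoner's dilemma, partners are described by one inequality for each $n$-simple word (Theorem 2). In the donation game, a nice strategy is a partner if and only if

$$
\frac1{|w|}\sum_{h\text{ an }n\text{-window of }w}p_h\;\le\;1-\frac{d(w)}{|w|}\cdot\frac cb
\qquad\text{for every }(n-1)\text{-simple }w\ne C. \tag{1}
$$

None of these inequalities can be omitted (Theorem 3). For $n=2$ and $n=3$, they are the two and the five inequalities of [5]. For $n=4$ there are eighteen, given by the words

$$
\begin{gathered}
D,\ CD,\ CCD,\ CDD,\ CCCD,\ CCDD,\ CDDD,\ CCCDD,\ CCDDD,\\
CCCDDD,\ CCDCDD,\ CCDDCD,\ CCCDCDD,\ CCCDDCD,\\
CCDCDDD,\ CCDDDCD,\ CCCDCDDD,\ CCCDDDCD.
\end{gathered}
$$

**The share of partners among the nice strategies.** Let $V_n$ be the probability that a nice strategy is a partner when its other entries are independent and uniform on $[0,1]$. Theorem 4 describes $V_n$ for every prisoner's dilemma. In the donation game there are two thresholds, $\theta_1\approx0.2818$ and $\theta_2\approx0.3697$:

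| Cost-to-benefit ratio | Share of partners as $n\to\infty$ |
|---|---|
| $c/b\le\theta_1$ | $V_n\to V_\infty>0$, an explicit infinite product |
| $\theta_1<c/b\le\theta_2$ | $V_n=\exp(-e^{(\alpha+o(1))n})$, with explicit $\alpha\in(0,\log2]$ |
| $c/b>\theta_2$ | $V_n=\exp(-\Theta(2^n))$ |

The limit is positive at $c/b=\theta_1$ itself, and zero immediately beyond it.

## Discussion

Counting strategies react only to the number of defections in memory. By [5, Theorem 4], the share of partners among the nice counting strategies of the donation game is $\prod_{k=1}^n\big(1-\frac kn\frac cb\big)$. This share decays exponentially for every $c/b$. With long memory, attention to the order of moves thus makes partners far more common when $c/b\le\theta_1$, and far rarer otherwise. The difference may matter for evolutionary models with uniformly drawn mutants, such as the one in [5]. However, $V_n$ only measures how often partners arise, and we make no claim about their abundance under selection.

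Our description is not minimal in every case. Outside the donation game, we determine the number of indispensable conditions only up to a constant in the exponent, and we do not list them. The list depends on the game even for $n=2$: the condition for $CD$ implies that for $CCD$ if $R-S\ge T-P$, and the converse holds if $R-S\le T-P$. We also do not treat discounting or errors.

### Materials and Methods

All results are analytical. The decimal values of $\theta_1,\theta_2$ evaluate Eq. (8) and play no role in the proofs. We use the following published facts.

- **De Bruijn [13].** For $k\ge1$, there are $2^{2^{k-1}-k}$ binary cyclic words of length $2^k$ that are $k$-simple.
- **Fine–Wilf [14].** Two sequences with periods $k$ and $k'$ that agree at $k+k'$ consecutive positions are equal.
- **Berry–Esseen [15].** A sum of $k$ independent copies of a bounded, nonconstant random variable lies in any given unit interval with probability $O(k^{-1/2})$, uniformly over intervals.
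- **Von Bahr–Esseen [16].** Martingale differences satisfy $\mathbb E|\sum_i\xi_i|^t\le2\sum_i\mathbb E|\xi_i|^t$ for $1\le t\le2$.
- **McDiarmid [17].** If a function of independent variables changes by at most $d_i$ when variable $i$ changes, it exceeds its mean by $y>0$ or more with probability at most $\exp(-2y^2/\sum_i d_i^2)$.
- **Harris [18].** For increasing events in independent variables, the probability of their intersection is at least the product of their probabilities.

# Supporting Information

Section 1 sets up the model, Section 2 states the results, and Section 3 contains the proofs.

## 1 Model and basic results

### 1.1 Repeated games as walks on a graph

Consider a symmetric game with finite action set $\mathcal A$ and stage payoff $\pi_0(a,a')$. A player's long-run payoff is the upper limit of her expected average payoff. A reactive-$n$ strategy consists of an opening for the first $n$ rounds and of distributions $p_h(\cdot)$ on $\mathcal A$, for $h\in\mathcal A^n$. It is a Nash equilibrium if it is a best response to itself.

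The *de Bruijn graph* $\mathcal B_n$ has vertex set $\mathcal A^n$. The edge $(h,a)$ leads from its tail $h$ to the word $h\cdot a$, obtained by deleting the oldest letter and appending $a$. Closed walks correspond to cyclic words, and simple cycles correspond to $n$-simple words. A player with history $h$ who plays $a$ against $\mathbf p$ earns, in expectation,

$$g(h,a)=\sum_{a'}p_h(a')\,\pi_0(a,a').$$

Self-play of $\mathbf p$ is a Markov chain on pairs $(h^1,h^2)$ of histories. Let $\mathcal G(\mathbf p)$ be the set of edges $(h^1,a)$ such that $p_{h^2}(a)>0$ for some recurrent state $(h^1,h^2)$ reachable from the opening. This set depends only on the *support pattern* of $\mathbf p$, meaning the supports of the $p_h$ and the states that the opening can produce.

**Lemma 1** (Cycles and potentials). *In a finite directed graph with edge weights $\ell$, no simple cycle has negative weight if and only if there is a function $\psi$ on the vertices with $\ell(e)\ge\psi(\mathrm{tail}\,e)-\psi(\mathrm{head}\,e)$ for all edges $e$.*

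This is classical. If no simple cycle is negative, let $\psi(h)$ be the least weight of a possibly empty walk starting at $h$. For the converse, sum the inequalities around a cycle.

### 1.2 Losses in the prisoner's dilemma

For the prisoner's dilemma, put

$$x_h=1-p_h,\qquad \rho=\frac{R-S}{T-P},\qquad \theta=\frac{T-R}{T-P}.$$

Then $0<\theta<\min\{1,\rho\}$. The donation game has $\rho=1$ and $\theta=c/b$. The *loss* of the edge $(h,a)$ is $(R-g(h,a))/(T-P)=\ell_a(x_h)$, where

$$\ell_C(x)=\rho x,\qquad \ell_D(x)=x-\theta. \tag{2}$$

The loss of a walk is the sum of its edge losses. We identify nice strategies with the cube $[0,1]^{2^n-1}$, as $x_{C^n}=0$. The loop at $C^n$ has loss zero. We call every other simple cycle *proper*.

**Lemma 2** (Harsh responses deter all deviations). *Let $\delta>0$ satisfy $(1-\delta)\min\{1,\rho\}>\theta$. A proper cycle has positive loss if $x_h\ge1-\delta$ at all its vertices $h\neq C^n$.*

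Indeed, every edge with tail other than $C^n$ has positive loss. The edge leaving $C^n$ has loss $-\theta$, but the $C$-edge entering $C^n$ has loss greater than $\theta$.

## 2 Characterizing equilibria and partners

### 2.1 All Nash equilibria

**Theorem 1** (Reactive-$n$ equilibria). *For any finite symmetric game and any reactive-$n$ strategy $\mathbf p$, the following are equivalent.*

1. *$\mathbf p$ is a Nash equilibrium.*
2. *Every simple cycle contained in $\mathcal G(\mathbf p)$ maximizes the mean of $g$ among all simple cycles of $\mathcal B_n$.*
3. *There are a number $\pi$ and a function $\psi$ such that*
$$g(h,a)+\psi(h)-\psi(h\cdot a)\le\pi\quad\text{on all edges, with equality on }\mathcal G(\mathbf p). \tag{3}$$

For each support pattern, these are linear conditions on $\mathbf p$. For $n=1$ and additive games, the cycle means are averages of the payoffs of unconditional strategies, and one recovers the conditions of [8]. For two actions, $\mathcal G(\mathbf p)$ is found from the strong components of a graph with $4^n$ vertices. Karp's algorithm [10] finds the largest cycle mean in $O(4^n)$ steps.

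### 2.2 Partner strategies

**Theorem 2** (Partners in any prisoner's dilemma). *For a nice reactive-$n$ strategy, the following are equivalent.*

1. *It is a partner.*
2. *For every $n$-simple word $w\ne C$,*
$$(R-S)\sum_{h\text{ followed by }C}(1-p_h)\;+\;(T-P)\sum_{h\text{ followed by }D}(1-p_h)\;\ge\;(T-R)\,d(w), \tag{4}$$
*where $h$ runs through the $n$-windows of $w$.*
3. *There is a function $\psi$ on $\{C,D\}^n$ such that $\ell_a(x_h)\ge\psi(h)-\psi(h\cdot a)$ for all $h$ and $a$.*

Let $N_n$ be the least number of linear inequalities that cut out the partners from the cube of nice strategies.

**Theorem 3** (Indispensable conditions).

1. *In the donation game, the partners are the nice strategies that satisfy (1). Each inequality in (1) defines a different facet. Hence $N_n$ is the number of $(n-1)$-simple words other than $C$.*
2. *For every prisoner's dilemma there is $\varepsilon>0$ such that $2^{\varepsilon2^n}\le N_n\le3^{2^n}$ for all large $n$.*

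### 2.3 The share of partners

Let $U,U_1,U_2,\dots$ be independent and uniform on $[0,1]$. For $\lambda\ge0$, define $M_a(\lambda)=\mathbb E\,e^{-\lambda\ell_a(U)}$, so that

$$M_C(\lambda)=\frac{1-e^{-\lambda\rho}}{\lambda\rho},\qquad M_D(\lambda)=e^{\lambda\theta}\,\frac{1-e^{-\lambda}}{\lambda}.$$

With $H(q)=-q\log q-(1-q)\log(1-q)$, put

$$m=\min_{\lambda\ge0}\,(M_C+M_D),\qquad F(q)=H(q)+\inf_{\lambda\ge0}\big[(1-q)\log M_C+q\log M_D\big]. \tag{5}$$

The function $F$ weighs the number of deviations with defection rate $q$ against the chance that one of them pays off. A cyclic word is *primitive* if it is not a repetition of a shorter word.

**Theorem 4** (A phase transition). *For every prisoner's dilemma, the following hold.*

1. *If $m\le1$, then*
$$\lim_{n\to\infty}V_n=\prod_{w\text{ primitive}}\Pr\Big(\sum_{i=1}^{|w|}\ell_{w_i}(U_i)\ge0\Big)>0. \tag{6}$$
2. *If $m>1$, then*
$$\lim_{n\to\infty}\frac1n\log\log\frac1{V_n}=\alpha:=\sup\{H(q):F(q)>0\}>0. \tag{7}$$
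3. *If $F(1/2)>0$, then $\log(1/V_n)=\Theta(2^n)$.*

In the donation game, solving (5) for $\theta$ shows that $m\le1$ is equivalent to $c/b\le\theta_1$, and that $F(1/2)>0$ is equivalent to $c/b>\theta_2$, where

$$\theta_1=\max_{\lambda>0}\frac1\lambda\log\Big(\frac{\lambda}{1-e^{-\lambda}}-1\Big),\qquad \theta_2=\max_{\lambda>0}\frac2\lambda\log\frac{\lambda}{2(1-e^{-\lambda})}. \tag{8}$$

## 3 Appendix: Proofs

### 3.1 Proof of Theorems 1 and 2: Equilibria and partners

Suppose $\pi$ and $\psi$ satisfy the inequalities in (3). Along any walk of $N$ edges, the terms $\psi$ telescope, so the sum of $g$ is at most $N\pi+O(1)$. Both players choose independently given the past. Hence no strategy earns more than $\pi$ against $\mathbf p$.

Let $\pi^*$ be the largest mean of $g$ on a simple cycle. Lemma 1, applied to $\pi^*-g$, gives a function $\psi^*$ for which the inequalities in (3) hold with $\pi^*$. Repeating an optimal cycle earns $\pi^*$. Thus $\pi^*$ is the best-response payoff.

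Let $f(h,a)$ be the expected long-run frequency with which player 1 uses the edge $(h,a)$ in self-play. It exists because the Markov chain is finite, and its support is $\mathcal G(\mathbf p)$. It has total mass one, and inflow equals outflow at each vertex. Therefore, for any $\pi$ and $\psi$, the self-payoff $\pi_{\rm self}=\sum fg$ satisfies

$$\pi-\pi_{\rm self}=\sum_{h,a}f(h,a)\big[\pi-g(h,a)-\psi(h)+\psi(h\cdot a)\big]. \tag{9}$$

If statement 3 holds, then $\pi_{\rm self}=\pi$, and $\mathbf p$ is an equilibrium.

Now take $(\pi^*,\psi^*)$ in (9). All brackets are nonnegative. So $\mathbf p$ is an equilibrium if and only if they vanish on $\mathcal G(\mathbf p)$. In particular, statement 1 implies statement 3. A cycle has mean $\pi^*$ if and only if its brackets vanish. Since $f$ is balanced, every edge of $\mathcal G(\mathbf p)$ lies on a simple cycle within $\mathcal G(\mathbf p)$. Hence statements 1 and 2 are equivalent. This proves Theorem 1.

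A nice strategy earns $R$ against itself. It is thus a partner if and only if $\pi^*\le R$, that is, if no simple cycle has negative loss. By (2), this is (4). Lemma 1 gives the remaining equivalence in Theorem 2. $\square$

### 3.2 Proof of Theorem 3: Indispensable conditions

By Lemma 2, the partners form a full-dimensional polytope in the cube. Suppose some point of the cube violates exactly one inequality of a system describing this polytope. Then that inequality defines a facet that no other inequality of the system, and no face of the cube, defines. Every description needs an inequality for each such facet.

*Part 1.* Put $y_h=x_h-\theta\,d(h)/n$. Each letter of a cyclic word lies in $n$ windows, counted with multiplicity. Since $\rho=1$, the loss of a cyclic word is therefore the sum of $y_h$ over its $n$-windows.

Regard each $n$-word as an edge of $\mathcal B_{n-1}$, leading from its first $n-1$ letters to its last $n-1$ letters. (The graph $\mathcal B_0$ has one vertex and two loops.) Cyclic words are closed walks in this graph, and closed walks decompose into simple cycles. So it is necessary and sufficient that $\sum y_h\ge0$ on each simple cycle of $\mathcal B_{n-1}$. This is (1).

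Fix such a cycle $Z$, other than the loop $C^n$. Set $y_{C^n}=0$, set $y_h=-\varepsilon2^{-n}$ on $Z$, and set $y_h=\varepsilon$ elsewhere. For small $\varepsilon>0$, this point lies in the cube, since $0<\theta d(h)/n<1$ for $h\ne C^n$. It violates the inequality of $Z$. Any other simple cycle, apart from the loop $C^n$, contains an edge of weight $\varepsilon$ and so has positive weight.

*Part 2.* A simple cycle is determined by the choice of $C$, $D$ or no action at each vertex. Hence $N_n\le3^{2^n}$.

For the lower bound, let $\kappa=\min\{\rho,1-\theta\}$ and fix an integer $K$ with $(K-1)\kappa>2\theta$. Let $k=n-K\ge1$, and let $w$ be a $k$-simple word of length $2^k$. It traces a simple cycle $Z$ in $\mathcal B_n$ that avoids $C^n$.

A *detour* is a walk that leaves $Z$ by an edge not in $Z$ and ends at its first return to $Z$. Every detour has more than $K$ edges. To see this, suppose a walk of $j\le K$ edges leads from $h\in Z$ to $h'\in Z$. The last $n-j\ge k$ letters of $h$ are the first $n-j$ letters of $h'$. Each $k$-window occurs only once in $w$, so $h'$ is the $j$-th successor of $h$ on $Z$. The actions of the walk are the last $j$ letters of $h'$. Thus the walk follows $Z$.

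On $Z$, set $x_h=\theta$ if $h$ is followed by $D$, and $x_h=0$ otherwise. Off $Z$, set $x_h=1$ for $h\neq C^n$. Every edge of $Z$ then has loss zero. Proper cycles disjoint from $Z$ have positive loss by Lemma 2.

Any other proper cycle consists of edges of $Z$ and at least one detour. The first edge of a detour has loss at least $-\theta$. The detour has at least $K$ further edges. At most one of them leaves $C^n$, with loss $-\theta$, and the others have loss at least $\kappa$. So the detour has loss at least $(K-1)\kappa-2\theta>0$.

Now slightly decrease one entry $x_h=\theta$ on $Z$. The resulting point violates only the inequality of $Z$. By de Bruijn's count, $N_n\ge2^{2^{k-1}-k}$ with $k=n-K$. $\square$

### 3.3 Proof of Theorem 4: The positive limit

From now on, the $x_h$ with $h\neq C^n$ are independent and uniform. By Theorem 2, $V_n$ is the probability that no proper cycle has negative loss.

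Let $m\le1$, and let $\lambda$ attain the minimum in (5). Then $\lambda>0$, since $M_C(0)+M_D(0)=2$. Define a bounded random variable $\xi$ by

$$\Pr(\xi\in E)=\frac1m\sum_a\mathbb E\big[e^{-\lambda\ell_a(U)};\ \ell_a(U)\in E\big].$$

Let $X_k$ be a sum of $k$ independent copies of $\xi$. For a word $w$, write $Q_w(y)=\Pr(\sum_i\ell_{w_i}(U_i)<y)$. By a change of measure and the Berry–Esseen bound,

$$\sum_{w\in\{C,D\}^k}Q_w(1)=m^k\,\mathbb E\big[e^{\lambda X_k};X_k<1\big]\le\sum_{j\ge0}e^{\lambda(1-j)}\Pr(-j\le X_k<1-j)=O(k^{-1/2}).$$

A primitive cyclic word of length $k$ has $k$ different rotations. Consequently,

$$\sum_{w\text{ primitive},\ |w|>L}Q_w(1)=\sum_{k>L}O(k^{-3/2})=O(L^{-1/2}). \tag{10}$$

A proper cycle has a primitive word $w$. If it avoids $C^n$, it has negative loss with probability $Q_w(0)$. If it visits $C^n$, it leaves by a $D$-edge on which one uniform variable is replaced by zero. The probability is then at most $Q_w(1)$. By (10), the probability that some cycle longer than $L$ is negative is $O(L^{-1/2})$, uniformly in $n$.

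For $n\ge2L$, the Fine–Wilf theorem shows that the primitive words of length at most $L$ trace simple, vertex-disjoint cycles. Only the word $C$ visits $C^n$, and $Q_C(0)=0$. Hence

$$V_n=\prod_{w\text{ primitive},\ |w|\le L}\big(1-Q_w(0)\big)+O(L^{-1/2}).$$

Letting first $n$ and then $L$ tend to infinity gives the limit in (6). Each factor is positive, because $\ell_a(1)>0$. By (10), so is the product. $\square$

### 3.4 Proof of Theorem 4: The upper bound on $V_n$

Let $m>1$. We first check that $F$ is positive somewhere. Let $\lambda^*$ minimize $M_C+M_D$, and put $q^*=M_D/(M_C+M_D)$ at $\lambda^*$. The convex function $(1-q^*)\log M_C+q^*\log M_D$ has the same derivative at $\lambda^*$ as $\log(M_C+M_D)$. So $\lambda^*$ minimizes it too, and $F(q^*)=\log m>0$. Since $F\le H$, it follows that $\alpha>0$.

Fix any $q$ with $F(q)>0$, so that $0<q<1$. Put $\mu(D)=q$ and $\mu(C)=1-q$, and extend $\mu$ to words as a product. The constant $K_0=\max\{1,\rho\}$ bounds both the size and the variation of each $\ell_a$ on $[0,1]$.

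We will build a balanced flow of negative loss from many small networks. For $u,v\in\{C,D\}^L$ and $0\le i<L$, write $u_{>i}=u_{i+1}\cdots u_L$ and $v_{\le i}=v_1\cdots v_i$. Attach an independent uniform variable $U_i(u_{>i},v_{\le i})$ to each node $(i,u_{>i},v_{\le i})$. Define

$$\Lambda(u,v)=\sum_{i=0}^{L-1}\ell_{v_{i+1}}\big(U_i(u_{>i},v_{\le i})\big),\qquad W=\min_\omega\sum_{u,v}\omega(u,v)\Lambda(u,v).$$

The minimum is over probability distributions $\omega$ with both marginals equal to $\mu$.

**Auxiliary Result 1.** *There is an $L$ with $\mathbb EW<0$.*

*Proof. Step 1: Tilting.* The function $\Gamma=(1-q)\log M_C+q\log M_D$ is strictly convex and tends to infinity. Its minimizer $\lambda_0$ on $[0,\infty)$ satisfies $\Gamma'(\lambda_0)\ge0$, $\lambda_0\Gamma'(\lambda_0)=0$ and $-\Gamma(\lambda_0)<H(q)$. We can therefore fix $\lambda$ slightly above $\lambda_0$ with

$$\Gamma'(\lambda)>0,\qquad J:=\lambda\Gamma'(\lambda)-\Gamma(\lambda)<H(q).$$

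The bounded functions $\tau_a=e^{-\lambda\ell_a}/M_a(\lambda)$, evaluated at $U$, satisfy

$$\mathbb E\tau_a=1,\qquad\sum_a\mu(a)\,\mathbb E[\tau_a\ell_a]=-\Gamma'(\lambda),\qquad\sum_a\mu(a)\,\mathbb E[\tau_a\log\tau_a]=J.$$

Consider

$$\kappa_0=\sum_a\mu(a)^t,\qquad\kappa_1=\sum_a\mu(a)^t\,\mathbb E\tau_a^t,\qquad\kappa_2=\sum_a\mu(a)\,\mathbb E\tau_a^t.$$

At $t=1$, they equal one and have derivatives $-H(q)$, $J-H(q)$ and $J$. Fix $t\in(1,2]$ such that $\kappa_0$, $\kappa_1$ and $\kappa_0\kappa_2$ are all below one.

For an integer $r<L/2$, let

$$\Pi(u,v)=\prod_{i=r}^{L-r-1}\tau_{v_{i+1}}\big(U_i(u_{>i},v_{\le i})\big),\qquad\omega_0(u,v)=\mu(u)\mu(v)\Pi(u,v).$$

Then $\mathbb E\sum\omega_0=1$, and

$$\mathbb E\sum\omega_0\Lambda\le-(L-2r)\Gamma'(\lambda)+2rK_0. \tag{11}$$

*Step 2: The marginals are almost correct.* The marginals of $\omega_0$ are $\mu(u)A_u$ and $\mu(v)A'_v$, where $A_u=\sum_v\mu(v)\Pi(u,v)$ and $A'_v=\sum_u\mu(u)\Pi(u,v)$. Let $\Pi_{<i}$ and $\Pi_{>i}$ collect the factors of $\Pi$ from the stages before and after $i$. Telescoping gives

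$$A_u-1=\sum_{i=r}^{L-r-1}\sum_{v_{\le i}}\mu(v_{\le i})\,\Pi_{<i}\Big(\sum_a\mu(a)\tau_a(U_i)-1\Big),$$

$$A'_v-1=\sum_{i=r}^{L-r-1}\sum_{u_{>i}}\mu(u_{>i})\,\Pi_{>i}\big(\tau_{v_{i+1}}(U_i)-1\big).$$

Order the terms of the first sum by increasing $i$, and those of the second by decreasing $i$. Each term then contains a new independent variable, in a bounded factor of mean zero. So both are sums of martingale differences. By the von Bahr–Esseen inequality, with $K_1$ independent of $r$ and $L$,

$$\mathbb E|A_u-1|^t\le K_1\sum_{i\ge r}\kappa_0^r\kappa_1^{\,i-r},\qquad\sum_v\mu(v)\,\mathbb E|A'_v-1|^t\le K_1\sum_{i\le L-r-1}\kappa_0^{L-i}\kappa_2^{\,L-r-1-i}.$$

Both bounds are $O(\kappa_0^r)$. Hence there are $\varepsilon_r\to0$, independent of $L$, with

$$\sum_u\mu(u)\,\mathbb E|A_u-1|+\sum_v\mu(v)\,\mathbb E|A'_v-1|\le\varepsilon_r.$$

*Step 3: Correcting the marginals.* Let $\omega_1=\omega_0/\max\{1,A_u,A'_v\}$. Its marginals are at most $\mu$. The mass removed is at most

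$$\sum_u\mu(u)(A_u-1)_++\sum_v\mu(v)(A'_v-1)_+,$$

which has expectation at most $\varepsilon_r$. Add nonnegative mass to $\omega_1$ so that both marginals equal $\mu$, for example the normalized product of the two deficits. Since $\mathbb E\sum\omega_0=1$, the expected mass added equals the expected mass removed. As $|\Lambda|\le K_0L$, Eq. (11) yields

$$\mathbb EW\le-(L-2r)\Gamma'(\lambda)+2rK_0+2\varepsilon_rK_0L.$$

Choose $r$ with $2\varepsilon_rK_0<\Gamma'(\lambda)$, and then choose $L$ large. $\square$

Fix this $L$. For each word $y$ of length $n-L$, map the node $(i,u_{>i},v_{\le i})$ to the vertex $u_{>i}\,y\,v_{\le i}$ of $\mathcal B_n$. Define $\Lambda_y$ and $W_y$ as above, using the values $x_h$ at these vertices. Then $\Lambda_y(u,v)$ is the loss of the walk from $uy$ to $yv$ with actions $v$.

If the strategy is a partner, Theorem 2 gives $\Lambda_y(u,v)\ge\psi(uy)-\psi(yv)$. Therefore

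$$\sum_y\mu(y)W_y\ \ge\ \sum_{u,y}\mu(uy)\psi(uy)-\sum_{y,v}\mu(yv)\psi(yv)=0. \tag{12}$$

Fix $\eta>0$ and let $\mu_*=e^{-(H(q)-\eta)n}$. If $q=1/2$, take $\mu_*=2^{L-n}$ instead. Call $y$ *regular* if $\mu(y)\le\mu_*$ and $y$ has no period of length at most $L$. At most $2^{L+1}$ words have such a period. Together with the law of large numbers, this shows that the regular words have total weight $1-o(1)$.

If two nodes map to the same vertex, then $y$ occurs in that vertex at two offsets less than $L$ apart, so $y$ has a short period. The same is true if a node maps to $C^n$. Thus, for regular $y$, the variable $W_y$ has the same law as $W$.

Put $X=\sum_{y\text{ regular}}\mu(y)W_y$. Then $\mathbb EX\to\mathbb EW<0$. By (12) and $|W_y|\le K_0L$, every partner has $X\ge-o(1)$. For large $n$, partners therefore satisfy $X-\mathbb EX\ge|\mathbb EW|/2$.

Changing $x_h$ changes $X$ by at most $d_h=K_0\sum\mu(y)$, summed over the regular $y$ whose network contains $h$. Each vertex lies in at most $L$ networks, and each network has $L2^L$ nodes. So $\max_h d_h\le K_0L\mu_*$ and $\sum_hd_h\le K_0L2^L$. McDiarmid's inequality gives a constant $\varepsilon>0$ with

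$$V_n\le\exp(-\varepsilon/\mu_*)\qquad\text{for all large }n.$$

As $q$ and $\eta$ were arbitrary, the lower limit in (7) is at least $\alpha$. If $F(1/2)>0$, taking $q=1/2$ gives $\log(1/V_n)=\Omega(2^n)$. $\square$

### 3.5 Proof of Theorem 4: The lower bound on $V_n$

Lemma 2 gives $V_n\ge\delta^{2^n}$. This completes Part 3, and also Part 2 when $\alpha=\log2$. So suppose $m>1$ and $\alpha<\log2$. We will impose harsh responses on a small set of histories and show that the other entries can remain random.

*Step 1: Choice of parameters.* Since $F$ is concave, $I=\{q:F(q)>0\}$ is an interval. It lies on one side of $1/2$, at positive distance. Let $+$ be the action that is more frequent on $I$, and let $-$ be the other action. We now express $F$ and $I$ in terms of the frequency $z$ of action $+$. Then $z_0=\inf I>1/2$ and $\alpha=H(z_0)$.

Fix $z\in(1/2,z_0)$. By concavity, $F(z)<0$. Hence there is $\lambda>0$ with

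$$\Phi(z):=H(z)+z\log M_+(\lambda)+(1-z)\log M_-(\lambda)<0.$$

For this fixed $\lambda$, the function $\Phi$ is concave, and it is positive on $I$. Thus $s:=\Phi'(z)>0$. Put $\gamma=e^{\Phi(z)}<1$. Substituting $s=\log\frac{1-z}{z}+\log\frac{M_+}{M_-}$ gives

$$M_+e^{-s(1-z)}=z\gamma,\qquad M_-e^{sz}=(1-z)\gamma. \tag{13}$$

*Step 2: Adjusted losses.* Let $\nu(h)$ be the fraction of letters $+$ in $h$, and define

$$\tilde\ell(h,a)=\ell_a(x_h)+\frac s\lambda\big(\mathbf 1_{a=+}-\nu(h)\big).$$

The added terms sum to zero around each cycle. If $\nu(h)\le z$ and $x_h$ is uniform, then (13) implies

$$\mathbb E\,e^{-\lambda\tilde\ell(h,+)}\le z\gamma,\qquad\mathbb E\,e^{-\lambda\tilde\ell(h,-)}\le(1-z)\gamma. \tag{14}$$

By (2), we have $\ell_a(1/2)\le\ell_a(1)/2$. Using (13) and Jensen's inequality,

$$\frac s2<sz<-\log M_-\le\lambda\,\ell_-(1/2)\le\frac\lambda2\,\ell_-(1).$$

Thus $\ell_-(1)>s/\lambda$. Also $\ell_+(1)>0$. So there are $\kappa,\delta'>0$, independent of $n$, such that

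$$x_h\ge1-\delta'\quad\Longrightarrow\quad\tilde\ell(h,a)\ge\kappa\ \text{ for both actions }a. \tag{15}$$

*Step 3: Two events.* Fix an integer $j$ with $j\kappa\ge\theta+s/\lambda$, and let $n>j$. Let $Y$ consist of the histories with $\nu(h)>z$ and the histories that begin with $C^{n-j}$. Then $C^n\in Y$ and $|Y|\le e^{H(z)n}+2^j$. Let $E_1$ be the event that $x_h\ge1-\delta'$ on $Y\setminus\{C^n\}$. Its probability is at least $(\delta')^{|Y|}$.

Let $\mathcal W$ be the family consisting of

- the simple cycles that avoid $Y$, and
- the nonempty walks that start at a successor of a vertex in $Y$, and whose edges have distinct tails outside $Y$.

Let $E_2$ be the event that every member of $\mathcal W$ has nonnegative adjusted loss. It is independent of $E_1$.

Consider a member of $\mathcal W$ with $k$ edges, of which $k_+$ carry the action $+$. By (14) and Markov's inequality, its adjusted loss is negative with probability at most $\gamma^kz^{k_+}(1-z)^{k-k_+}\le\gamma$. Summing over all action words of length $k$ gives $\gamma^k$. A cycle is determined by its actions. A walk is determined by its actions and one of at most $2|Y|$ starting points. So these probabilities sum to at most $(2|Y|+1)\gamma/(1-\gamma)$ over $\mathcal W$.

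Adjusted losses are increasing in each $x_h$. Harris's inequality, together with $1-y\ge e^{-y/(1-\gamma)}$ for $0\le y\le\gamma$, gives

$$\Pr(E_2)\ge\exp\Big(-\frac{(2|Y|+1)\gamma}{(1-\gamma)^2}\Big).$$

*Step 4: On $E_1\cap E_2$, the strategy is a partner.* A proper cycle that avoids $Y$ belongs to $\mathcal W$. Any other proper cycle splits into members of $\mathcal W$ and edges with tails in $Y$. By (15), these edges have adjusted loss at least $\kappa$, except for a possible edge leaving $C^n$.

That edge has adjusted loss at least $-\theta-s/\lambda$. The next $j$ vertices begin with $C^{n-j}$ and contain a $D$, so they lie in $Y\setminus\{C^n\}$. Their outgoing edges contribute at least $j\kappa$, which offsets it. Hence the cycle has nonnegative loss.

We conclude that $\log(1/V_n)=O(|Y|)=O(e^{H(z)n})$. Letting $z$ increase to $z_0$ shows that the upper limit in (7) is at most $\alpha$. This completes the proof of Theorem 4. $\square$
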